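\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dpl}{d_{\mathrm{pl}}}
\newcommand{\Ki}{K_{\mathrm{int}}}
\newcommand{\Ke}{K_{\mathrm{ext}}}

\title{A short proof of the $L^p-L^q$ estimates\\ for the plate equation with mass term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $L^p-L^q$ estimates of Arias Junior, Aslan, Lagioia and Ebert for the equation $u_{tt}+\Delta^2u+u=0$, in all space dimensions and with all their borderline cases. One integration by parts argument, valid for all times, bounds the fundamental solution pointwise. The estimates then follow by interpolation with $L^2$ bounds. No dyadic decomposition is used, and no stationary phase or multiplier theorem is quoted. The proof also covers more exponents on the boundary of the admissible range, and it lowers the power of the logarithmic loss from $1/2$ to $1/3$.

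\medskip
\noindent\textbf{AMS Classification (2020)} 35L30; 35B45; 42B20.
\end{abstract}

\section{Introduction}

This note concerns the linear Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}+\Delta^2u+u=0, & (t,x)\in(0,\infty)\times\R^n,\\
u(0,x)=0,\quad u_t(0,x)=u_1(x), & x\in\R^n,
\end{cases}
\end{equation}
for the plate equation with mass. If the mass term is dropped, the $L^p-L^q$ boundedness of the solution operator is governed by the quantity
\[
\dpl(p,q)=\frac n2\Big(\frac1p-\frac1q\Big)+n\max\Big\{\frac12-\frac1p,\ \frac1q-\frac12\Big\}
=\frac n2\,\Big|\frac1p+\frac1q-1\Big|
\]
(see \cite{Miyachi}), and the dependence on time follows by scaling. The mass term destroys this scaling: the phase $\sqrt{1+|\xi|^4}$ is close to $|\xi|^2$ at infinity, but to $1+|\xi|^4/2$ near the origin.

Estimates for \eqref{CP} on the dual line $q=p'$ go back to \cite{Levandosky,GPW}. In \cite{AKY} the authors left the dual line by means of pointwise bounds for the kernel, for a general class of equations, but with weaker rates for large times. The optimal powers of $t$ were obtained by Arias Junior, Aslan, Lagioia and Ebert in \cite[Theorem 2.1]{AALE}. Their proof divides the frequency space into four zones and decomposes two of them dyadically. It combines the Riesz--Thorin theorem with Littman's stationary phase lemma, the theorems of Bernstein and Mikhlin--H\"ormander, and the Littlewood--Paley embeddings between Lebesgue and Besov spaces. More general phases and damping terms were recently treated in \cite{DEL} for $p\le2\le q$, again dyadically, starting from the oscillatory integral estimates of \cite{CMY}.

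Our goal is a simpler proof of \cite[Theorem 2.1]{AALE}. We work with the fundamental solution $K(t,x)$ in physical space, according to the following outline:
\begin{itemize}
\item In Proposition \ref{pointwise} we bound $K$ pointwise, integrating by parts along the rays that issue from the critical point. Since the phase is convex, one computation covers its quartic and quadratic regimes, for small and large times.
\item In Lemma \ref{interior} we treat the zone $|x|\lesssim t$, $t\ge1$, by computing $L^r$ norms of this bound.
\item In Lemma \ref{exterior} we treat the rest. The point is that $|x|^2K$ is bounded there and has a bounded Fourier transform, like the Schr\"odinger kernel. We remove the weight by averaging Gaussians $e^{-s|x|^2}$. The condition $\dpl<1$ then becomes the integrability of $s^{-\dpl}$ at $s=0$.
\end{itemize}
Beyond basic properties of the Fourier transform, we quote only the two classical interpolation theorems in the Appendix. The second of them is needed only on borderline segments.

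Several ingredients have precedents. The passage from kernel bounds to $L^p-L^q$ estimates is the strategy of \cite{AKY}. Pointwise bounds of the same shape as ours appear in \cite{BKS,AKY,HHZ}, so the interest of Proposition \ref{pointwise} lies in its short proof. Integration along rays from the critical point of a convex phase is an idea from \cite{BNW}; see also \cite{Greenblatt}. Interpolating between bounds for a spatially localized kernel and for its Fourier transform is familiar from \cite{Tomas}. The splitting used when $\dpl=1$ is a form of Bourgain's argument \cite{Bourgain}.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item We write $f\lesssim g$ if $f\le Cg$, and $f\simeq g$ if also $g\lesssim f$. The constant may depend on $n$, on Lebesgue exponents and on orders of differentiation, but never on $t$, $x$ or $\xi$.
\item We set $[a]_+=\max\{a,0\}$, $1/p+1/p'=1$ and $\mathcal Ff(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
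\item $\|h\|_{L_p^q}$ is the norm of the operator $f\mapsto h*f$ from $L^p(\R^n)$ to $L^q(\R^n)$. For $p<\infty$ this operator is defined on $L^1\cap L^\infty$ and extended by density.
\item An operator $T$ has weak type $(p,q)$ with constant $M$ if $|\{|Tf|>\mu\}|\le(M\|f\|_{L^p}/\mu)^q$ for all $f$ and all $\mu>0$.
\item $\chi\in\mathcal C_c^\infty(\R^n)$ is a fixed real radial function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Radial functions are also regarded as functions of the radius.
\end{itemize}

\section{Main result}

\begin{theorem}\label{main}
Let $n\ge1$ and $1\le p\le q\le\infty$. Assume either that $\dpl(p,q)<1$, or that $\dpl(p,q)=1$ and $1<p<q<\infty$. Set
\[
\beta(p,q):=\begin{cases}
\big[\frac1p+\frac3q-2\big]_+, & \text{if }\ \frac1p+\frac1q\ge1,\\[3pt]
\big[2-\frac3p-\frac1q\big]_+, & \text{if }\ \frac1p+\frac1q\le1.
\end{cases}
\]
Then, for every $u_1\in L^p(\R^n)$, the solution to \eqref{CP} obeys
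\begin{equation}\label{estimate}
\|u(t,\cdot)\|_{L^q}\lesssim\|u_1\|_{L^p}
\begin{cases}
t^{-\frac n4\left(\frac1p-\frac1q-\beta(p,q)\right)}(1+\log t)^\gamma, & t\ge1,\\
t^{1-\frac n2\left(\frac1p-\frac1q\right)}, & t\in(0,1),
\end{cases}
\end{equation}
where $\gamma=1/3$ if $(p,q)=(1,3)$ or $(p,q)=(3/2,\infty)$, and $\gamma=0$ otherwise.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.1]{AALE}. There the case $\dpl=1$ is restricted to $1<p\le2\le q<\infty$, which forces $p<q$ because $\dpl(2,2)=0$. The logarithmic factor there is $(\log t)^{1/2}$, which must be understood for $t$ away from $1$.
\end{remark}

\begin{remark}
In the arXiv version of \cite{AALE} the second branch of $\beta$ is printed with the opposite sign. This is a misprint: Figure 1 and the duality argument of that paper both give the sign above. The printed sign would make the $L^p-L^p$ norm of the solution operator tend to zero for $p$ slightly larger than $2$. However, this norm is at least $|\sin t|$, the modulus of the multiplier at $\xi=0$.
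\end{remark}

\section{Proof of Theorem \ref{main}}

The solution to \eqref{CP} is $u(t,\cdot)=K(t,\cdot)*u_1$, where
\[
\widehat K(t,\xi)=\frac{\sin(t\omega(\xi))}{\omega(\xi)},\qquad \omega(\xi):=\sqrt{1+|\xi|^4}.
\]
In particular, $|\widehat K|\le\min\{1,t\}$. From now on $t>0$ is fixed, and we often omit it from the notation.

\subsection{Estimates for the fundamental solution}

We have
\[
\nabla\omega(\xi)=2g(\xi)\,\xi,\qquad g(\xi):=\frac{|\xi|^2}{\omega(\xi)}\simeq\min\{1,|\xi|^2\},
\]
and $g$ increases with $|\xi|$. Since $|\partial^\alpha(1+|\xi|^4)|\lesssim(1+|\xi|^4)|\xi|^{-|\alpha|}$, the chain rule gives the first of the bounds
\begin{equation}\label{symbol}
|\partial^\alpha\omega^{-1}|\lesssim\omega^{-1}|\xi|^{-|\alpha|},\qquad
|\partial^\alpha\omega|\lesssim g(\xi)\,|\xi|^{2-|\alpha|},\qquad |\alpha|\ge1.
\end{equation}
The second follows from the first by applying the Leibniz rule to $\nabla\omega=2|\xi|^2\xi\,\omega^{-1}$. We define
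\[
\rho:=\max\{t^{-1/2},t^{-1/4}\},\qquad
F(y):=\begin{cases}y^{-n/3}, & 0<y\le1,\\ y^{-2}, & y\ge1.\end{cases}
\]
The radius $\rho$ is chosen so that $t\rho^2g(\rho)\simeq1$. Note that
\begin{equation}\label{doubling}
c^{-n-2}F(y)\le F(cy)\le F(y),\qquad c\ge1.
\end{equation}

\begin{lemma}\label{oscillatory}
Let $a\in\mathcal C_c^\infty(\R^n)$ be supported in $\{|\xi|\ge\rho\}$, with $|\partial^\alpha a|\le C_\alpha\,\omega^{-1}|\xi|^{-|\alpha|}$ for all $\alpha$. Then
\[
\Big|\int e^{i(t\omega(\xi)-x\cdot\xi)}a(\xi)\,d\xi\Big|\lesssim t^{-\frac n2}F\Big(\frac{\rho^{-1}+|x|}t\Big),
\]
with a constant depending only on $n$ and the $C_\alpha$.
\end{lemma}

\begin{proof}
Let $\Phi(\xi)=t\omega(\xi)-x\cdot\xi$. As $\lambda\mapsto\lambda g(\lambda)$ is an increasing bijection of $[0,\infty)$, there is a unique $\eta\in\R^n$ with $x=2tg(\eta)\eta$. We put
\[
E:=(\xi-\eta)\cdot\nabla_\xi,\qquad W:=1+E\Phi.
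\]
The monotonicity of $g$ gives
\begin{equation}\label{convex}
\begin{split}
W&=1+t\big(g(\xi)+g(\eta)\big)|\xi-\eta|^2+t\big(g(\xi)-g(\eta)\big)\big(|\xi|^2-|\eta|^2\big)\\
&\ge1+t\big(g(\xi)+g(\eta)\big)|\xi-\eta|^2.
\end{split}
\end{equation}
Since $(1-iE)e^{i\Phi}=We^{i\Phi}$ and the transpose of $E$ is $-E-n$, integration by parts yields
\begin{equation}\label{parts}
\int e^{i\Phi}a\,d\xi=\int e^{i\Phi}P^Na\,d\xi,\qquad Pb:=(1+in+iE)\big(W^{-1}b\big),
\end{equation}
for every integer $N\ge0$.

We claim that each application of $P$ gains a factor $W^{-1/2}$. On the support of $a$ we have $t|\xi|^2g(\xi)\gtrsim1$, so \eqref{convex} implies
\begin{equation}\label{ratio}
|\xi-\eta|/|\xi|\lesssim W^{1/2}.
\end{equation}
For $k\ge1$ there are constants $c_{k,\alpha}$ such that
\[
E^k=E+\sum_{2\le|\alpha|\le k}c_{k,\alpha}(\xi-\eta)^\alpha\partial^\alpha .
\]
Hence $|E^ka|\lesssim\omega^{-1}W^{k/2}$. For $|\alpha|\ge2$, estimates \eqref{symbol}, \eqref{convex} and \eqref{ratio} give
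\[
|(\xi-\eta)^\alpha\partial^\alpha\Phi|\lesssim tg(\xi)|\xi-\eta|^2\big(|\xi-\eta|/|\xi|\big)^{|\alpha|-2}\lesssim W^{|\alpha|/2}.
\]
Thus $|E^kW|=|E^{k+1}\Phi|\lesssim W^{1+k/2}$, and $|E^kW^{-1}|\lesssim W^{-1+k/2}$ by the chain rule. The Leibniz rule and induction on $N$ now prove the claim in the form
\begin{equation}\label{gain}
|E^kP^Na|\lesssim\omega^{-1}W^{(k-N)/2},\qquad k,N\ge0.
\end{equation}

Let $\lambda=\max\{\rho,|\eta|\}$. On the support of $a$ we have $g(\xi)+g(\eta)\ge g(\lambda)$ and $\lambda\le|\xi|+|\xi-\eta|$. The latter inequality and \eqref{ratio} give $\omega(\lambda)\lesssim\omega(\xi)W$. Taking $N=n+3$ in \eqref{parts} and using \eqref{gain} and \eqref{convex}, we obtain
\[
\Big|\int e^{i\Phi}a\,d\xi\Big|\lesssim\frac1{\omega(\lambda)}\int\big(1+tg(\lambda)|\xi-\eta|^2\big)^{-\frac{n+1}2}d\xi
\simeq\frac{(tg(\lambda))^{-\frac n2}}{\omega(\lambda)}\simeq t^{-\frac n2}F\big(\lambda g(\lambda)\big).
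\]
In the last step, both sides are comparable to $t^{-n/2}\lambda^{-n}$ if $\lambda\le1$, and to $t^{-n/2}\lambda^{-2}$ if $\lambda\ge1$. Finally, $t\lambda g(\lambda)=\max\{t\rho g(\rho),|x|/2\}\simeq\rho^{-1}+|x|$, and we conclude by \eqref{doubling}.
\end{proof}

\begin{prop}\label{pointwise}
For every $t>0$, the distribution $K(t,\cdot)$ is a function, and almost everywhere
\[
|K(t,x)|\lesssim t^{-\frac n2}F\Big(\frac{\rho^{-1}+|x|}t\Big).
\]
\end{prop}

\begin{proof}
By \eqref{symbol}, Lemma \ref{oscillatory} applies to $a_\varepsilon(\xi)=(1-\chi(\xi/\rho))\chi(\varepsilon\xi)/\omega(\xi)$, uniformly in $\varepsilon>0$ and $t>0$. As $a_\varepsilon$ is real and even, the imaginary part of the integral in the lemma is $(2\pi)^n\mathcal F^{-1}(a_\varepsilon\sin(t\omega))(x)$. The bound is preserved in the distributional limit $\varepsilon\to0$. This settles the contribution of $(1-\chi(\xi/\rho))\widehat K$.

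The remaining part does not oscillate. Indeed, with $w=\sqrt{1+|\xi|^4/t}$,
\[
\widehat K(t,\rho\xi)=t\,\frac{\sin\sqrt{t^2+|\xi|^4}}{\sqrt{t^2+|\xi|^4}}\quad(t\le1),\qquad
\widehat K(t,\rho\xi)=\frac1w\sin\Big(t+\frac{|\xi|^4}{1+w}\Big)\quad(t\ge1).
\]
Since $\sin\sqrt z/\sqrt z$ is entire, the function $\chi(\xi)\widehat K(t,\rho\xi)$ and each of its $\xi$-derivatives are $O(\min\{1,t\})$. Its support lies in $\{|\xi|\le2\}$, so
\[
\big|\mathcal F^{-1}\big(\chi(\cdot/\rho)\widehat K\big)(x)\big|\lesssim\frac{\min\{1,t\}\,\rho^n}{(1+\rho|x|)^{n+2}}
=\frac{t^{-\frac n2}F(\rho^{-1}/t)}{(1+\rho|x|)^{n+2}}.
\]
It remains to apply \eqref{doubling} with $c=1+\rho|x|$.
\end{proof}

\subsection{Estimates in the interior zone}

In this subsection and the next we assume $1\le p\le q\le\infty$ and $1/p+1/q\ge1$. Then there are $\theta\in[0,1]$ and $r\in[1,\infty]$ with
\begin{equation}\label{theta}
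\Big(\frac1p,\frac1q\Big)=(1-\theta)\Big(\frac12,\frac12\Big)+\theta\Big(1,\frac1r\Big),
\qquad\text{so that}\quad\theta=\frac2p-1,\quad\dpl(p,q)=\frac{n\theta}{2r}.
\end{equation}
We take $r=\infty$ if $\theta=0$. Let $h$ be a bounded function with bounded Fourier transform. Plancherel's theorem, Minkowski's inequality and Theorem \ref{RT} give
\begin{equation}\label{interp}
\|h\|_{L_p^q}\le\|\widehat h\|_{L^\infty}^{1-\theta}\,\|h\|_{L^r}^\theta.
\end{equation}
Since the Fourier transform turns products into convolutions, we also have
\begin{equation}\label{cutoff}
\big\|\mathcal F\big(\psi(\delta\,\cdot)h\big)\big\|_{L^\infty}\le(2\pi)^{-n}\|\widehat\psi\|_{L^1}\|\widehat h\|_{L^\infty}
\qquad\text{for all }\psi\in\mathcal S(\R^n),\ \delta>0.
\end{equation}
We split $K=\Ki+\Ke$, where
\[
\Ki:=\chi(x/t)K\quad\text{if }t\ge1,\qquad \Ki:=0\quad\text{if }t<1,
\]
and we denote the long-time exponent in \eqref{estimate} by
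\[
\kappa(p,q):=-\frac n4\Big(\frac1p-\frac1q-\beta(p,q)\Big)=\max\Big\{-\frac n4\Big(\frac1p-\frac1q\Big),\ \frac nq-\frac n2\Big\}.
\]

\begin{lemma}\label{interior}
For $t\ge1$ we have $\|\Ki\|_{L_p^q}\lesssim t^{\kappa(p,q)}(1+\log t)^\gamma$.
\end{lemma}

\begin{proof}
By \eqref{cutoff}, $\|\mathcal F\Ki\|_{L^\infty}\lesssim1$. The kernel $\Ki$ vanishes for $|x|\ge2t$, and Proposition \ref{pointwise} gives
\[
|\Ki(x)|\lesssim t^{-\frac n6}\big(t^{\frac14}+|x|\big)^{-\frac n3}.
\]
Integrating this bound, we find
\[
\|\Ki\|_{L^r}\lesssim t^{\kappa(1,r)}\quad(r\ne3),\qquad
\|\Ki\|_{L^3}\lesssim t^{-\frac n6}(1+\log t)^{\frac13}.
\]
Since $\kappa(p,q)=\theta\kappa(1,r)$ and $\kappa(1,3)=-n/6$, the lemma follows from \eqref{interp}, unless $r=3$ and $0<\theta<1$.

In that case we use that $\int_G|x-y|^{-n/3}dx\lesssim|G|^{2/3}$ for every measurable set $G$, the worst case being a ball centred at $y$. For $f\in L^1$ the set $G=\{|\Ki*f|>\mu\}$ has finite measure, and
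\[
\mu|G|\le\int_G|\Ki*f|\,dx\lesssim t^{-\frac n6}|G|^{\frac23}\|f\|_{L^1}.
\]
This is weak type $(1,3)$ with constant $Ct^{-n/6}$. Interpolating with the $L^2$ bound by Theorem \ref{Marc}, we get $\|\Ki\|_{L_p^q}\lesssim t^{-n\theta/6}=t^{\kappa(p,q)}$.
\end{proof}

\subsection{Estimates in the exterior zone}

\begin{lemma}\label{exterior}
Let $R=\max\{t,t^{1/2}\}$ and $A_p=t^{2+\frac n2-\frac np}$. If $\dpl(p,q)<1$, or if $\dpl(p,q)=1$ and $1<p<q$, then
\[
\|\Ke\|_{L_p^q}\lesssim A_p\,R^{2\dpl(p,q)-2}\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
We first check that $H:=(R^2+|x|^2)\Ke$ satisfies
\begin{equation}\label{H}
\|H\|_{L^\infty}\lesssim t^{2-\frac n2},\qquad\|\widehat H\|_{L^\infty}\lesssim t^2.
\end{equation}
On the support of $\Ke$ we have $\rho^{-1}+|x|\ge R\ge t$, so the first bound follows from Proposition \ref{pointwise}. For the second, write $\widehat K=tS(t\omega)$ with $S(z)=z^{-1}\sin z$. We have $|S'(z)|+|S''(z)|\lesssim(1+z)^{-1}$ for $z\ge0$, as well as $|\nabla\omega|^2\le4\omega$ and $|\Delta\omega|\lesssim1$. Therefore
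\[
|\Delta_\xi\widehat K|=\big|t^3S''(t\omega)|\nabla\omega|^2+t^2S'(t\omega)\Delta\omega\big|\lesssim t^2.
\]
Also $R^2|\widehat K|\le R^2\min\{1,t\}=t^2$. So the Fourier transform of $(R^2+|x|^2)K$ is $O(t^2)$, and by \eqref{cutoff} the same holds for $H$.

Now we write
\begin{equation}\label{gauss}
\Ke=\frac H{R^2+|x|^2}=\int_0^\infty e^{-R^2s}H_s\,ds,\qquad H_s:=e^{-s|x|^2}H.
\end{equation}
By \eqref{H} and \eqref{cutoff}, we have $\|H_s\|_{L^r}\lesssim t^{2-\frac n2}s^{-\frac n{2r}}$ and $\|\mathcal FH_s\|_{L^\infty}\lesssim t^2$, uniformly in $s>0$. Thus \eqref{interp} and \eqref{theta} give
\begin{equation}\label{Hs}
\|H_s\|_{L_p^q}\lesssim A_p\,s^{-\dpl(p,q)},
\end{equation}
whatever the value of $\dpl=\dpl(p,q)$. If $\dpl<1$, the lemma follows from Minkowski's inequality, because
\[
\int_0^\infty e^{-R^2s}s^{-\dpl}\,ds=\Gamma(1-\dpl)\,R^{2\dpl-2}.
\]

Suppose that $\dpl(p,q)=1$ and $1<p<q$. Then $q<p'$. For a small fixed $\varepsilon>0$ we may therefore define $q_\pm\in(p,p')$ by $\frac n{2q_\pm}=\frac n{2q}\pm\varepsilon$, so that $\dpl(p,q_\pm)=1\pm\varepsilon$. Let $\|f\|_{L^p}=1$ and $\mu>0$, and define $\sigma>0$ by $\mu=A_p\sigma^{\frac n{2q}}$. Write $\Ke*f=v_-+v_+$, where $v_-$ and $v_+$ are the contributions of $s<\sigma$ and $s>\sigma$ in \eqref{gauss}. By \eqref{Hs},
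\[
\|v_\pm\|_{L^{q_\pm}}\lesssim A_p\,\sigma^{\mp\varepsilon}=\mu\,\sigma^{-\frac n{2q_\pm}}.
\]
Chebyshev's inequality yields
\[
|\{|\Ke*f|>2\mu\}|\le\sum_\pm\big(\mu^{-1}\|v_\pm\|_{L^{q_\pm}}\big)^{q_\pm}\lesssim\sigma^{-\frac n2}=(A_p/\mu)^q.
\]
So we have weak type $(p,q)$, with constant $\lesssim A_p$, at every point of the open segment $\{\frac1p+\frac1q=1+\frac2n,\ 1<p<q\}$. Each point of this segment lies between two others, and $\log A_p$ is affine in $1/p$. Hence Theorem \ref{Marc} gives $\|\Ke\|_{L_p^q}\lesssim A_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses, the exponents in \eqref{estimate} and, by duality, the norm $\|K\|_{L_p^q}$ are unchanged when $(p,q)$ is replaced by $(q',p')$. (The value $p=\infty$ is admissible only for $n=1$. In that case $K\in L^1$ by Proposition \ref{pointwise}, so $K*u_1$ is defined for every $u_1\in L^\infty$.) We may thus assume $1/p+1/q\ge1$. Then $2\dpl=n(1/p+1/q-1)$, and Lemma \ref{exterior} reads
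\[
\|\Ke\|_{L_p^q}\lesssim\begin{cases}
t^{\frac nq-\frac n2}\le t^{\kappa(p,q)}, & t\ge1,\\
t^{1-\frac n2\left(\frac1p-\frac1q\right)}, & t\in(0,1).
\end{cases}
\]
For $t<1$ this is \eqref{estimate}, since $K=\Ke$. For $t\ge1$ we add the bound of Lemma \ref{interior}.
\end{proof}

\section*{Appendix}
\appendix
\section{Auxiliary results}

Both theorems below can be found in \cite[Chapter XII]{Zygmund}. Here $T$ is a linear operator defined on integrable simple functions, $p_j,q_j\in[1,\infty]$ for $j=0,1$, and
\[
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1},\qquad0<\theta<1.
\]

\begin{theorem}[Riesz--Thorin]\label{RT}
If $\|Tf\|_{L^{q_j}}\le M_j\|f\|_{L^{p_j}}$ for $j=0,1$, then
\[
\|Tf\|_{L^q}\le M_0^{1-\theta}M_1^\theta\|f\|_{L^p}.
\]
\end{theorem}

\begin{theorem}[Marcinkiewicz]\label{Marc}
Let $p_j\le q_j<\infty$ and $q_0\ne q_1$. If $T$ has weak type $(p_j,q_j)$ with constant $M_j$ for $j=0,1$, then
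\[
\|Tf\|_{L^q}\le CM_0^{1-\theta}M_1^\theta\|f\|_{L^p},
\]
where $C$ depends only on $\theta$ and the exponents.
\end{theorem}

\end{document}
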